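\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\wmv}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Vr}{\mathcal{V}}
\newcommand{\fam}{\mathit{fam}}
\newcommand{\conf}{\mathit{conf}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\hull}{\sqsubseteq^{\flat}}
\newcommand{\ax}{\preccurlyeq}
\newcommand{\pre}[1]{\precsim_{\mathrm{#1}}}
\newcommand{\eqv}[1]{\simeq_{\mathrm{#1}}}
\newcommand{\inv}[1]{\ensuremath{\mathrm{#1}^{-1}}}

\begin{document}

\title[On the Axiomatizability of Process Semantics]{On the Axiomatizability of Process Semantics:\\ A Classification}
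\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A precongruence for the process algebra BCCSP is called scale-free if it is preserved by all finite transducers with lookahead. Trace, simulation, bisimulation, nested simulation, and possible and impossible futures semantics are examples. For every alphabet with at least two actions, we prove that exactly 22 scale-free precongruences have a finite, sound, ground-complete axiomatization. Four are equivalences: bisimulation, simulation, trace and universal equivalence. Exactly twelve have a kernel without such an axiomatization, and all twelve are variants of the impossible futures preorder. The list also constrains every precongruence that survives the refinement of each action $a$ into $aa$: if it is finitely axiomatizable, then its scale-free hull is one of the 22. Among such relations, bisimilarity is therefore the only finitely axiomatizable equivalence that respects impossible futures. In the weak setting, over an infinite alphabet, we prove that rooted contrasimilarity is the coarsest finitely axiomatizable congruence for BCCS and interleaving that refines weak impossible futures equivalence.
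\end{abstract}

\maketitle

\section{Introduction}

A behavioral semantics declares which states of a labeled transition system may replace each other. The best known semantics are ordered in van Glabbeek's linear time -- branching time spectrum \cite{Gla01,Gla93}. They are commonly compared through their laws over BCCSP, the algebra of finite process trees. A basic question about a semantics is whether finitely many sound laws suffice to derive all its valid (in)equations between closed terms.

This question has been answered for one semantics after another; see \cite{AFIL05,CFLN08}. Bisimulation, simulation, ready simulation, trace and failures semantics have finite axiomatizations. For ready trace equivalence the answer depends on the alphabet \cite{BFN03}. Aceto, Fokkink, van Glabbeek and Ing\'olfsd\'ottir \cite{AFGI04} proved that possible futures and the nested simulation and trace semantics have none. Chen, Fokkink and van Glabbeek \cite{CF08,CFG15} found that impossible futures semantics lies on both sides of the border: its preorder is finitely axiomatizable, but its equivalence is not. Their negative result extends to the congruences between 2-nested simulation and impossible futures equivalence.

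Some general tools are available as well. Axiomatizations can be carried from a preorder to its kernel \cite{AFI07} and from a concrete to a weak semantics \cite{CFG15}, in each case for a part of the spectrum. An extended spectrum has been presented uniformly by conditional axioms \cite{FGPR13}. These results do not say where the border of finite axiomatizability runs, nor whether impossible futures semantics is an isolated accident.

We answer both questions for a class of semantics that is defined by a congruence requirement alone. No modal or observational characterization is assumed. A semantics is \emph{scale-free} if it is preserved by transducers, which in each step read a possibly empty sequence of actions from a process and emit one action. It is \emph{stretchable} if it is preserved by refining each action $a$ into $aa$ or, for an infinite alphabet, by interleaving. Every concrete semantics in the spectrum is stretchable. Our results are as follows.

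\begin{enumerate}
\item Exactly 22 scale-free semantics have a finite axiomatization (Thm.~\ref{thm:main}). The others do not even have an axiomatization of bounded depth. The equivalences among the 22 are bisimulation, simulation, trace and universal equivalence.

\item If a stretchable semantics is finitely axiomatizable, then the least scale-free semantics containing it is one of the 22 (Thm.~\ref{thm:hull}).

\item Bisimilarity is the only finitely axiomatizable stretchable equivalence included in impossible futures equivalence. It is also the only such preorder included in the possible futures preorder (Cor.~\ref{cor:gap}). This covers the concrete non-axiomatizability results for closed terms from \cite{AFGI04,CFG15}, and extends them to the entire interval down to bisimilarity.

\item Exactly twelve scale-free preorders are finitely axiomatizable while their kernel is not (Cor.~\ref{cor:kernel}). They are the impossible futures preorder, five finer relatives, and the converses of these six.

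\item Over BCCS with an infinite alphabet, rooted contrasimilarity is the coarsest finitely axiomatizable congruence for interleaving that refines weak impossible futures equivalence (Thm.~\ref{thm:weak}).
\end{enumerate}

We assume at least two actions throughout, so the singleton case of \cite{AFGI04,CFG15} is not recovered. For semantics that are not scale-free, such as failures semantics, (2) is a necessary condition only.

The negative results of \cite{AFGI04,CFG15} exploit that an axiom cannot see across a long chain of prefixes. We turn this idea into a transformation of derivations. First the two processes are stretched. Then a derivation between the stretched processes is sampled at levels that lie far apart. Each application of an axiom meets at most one sampled level, and so becomes an application of laws of depth one. Such laws are pairs of families of finite sets. Stretching them once more imposes a combinatorial condition, which we solve completely.

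Sect.~\ref{sec:prelim} fixes the terminology. Sect.~\ref{sec:scaling} gives the reduction to depth one, and Sect.~\ref{sec:class} the classification. Sect.~\ref{sec:apps} draws consequences for the spectrum. Sect.~\ref{sec:weak} treats weak semantics, and Sect.~\ref{sec:con} summarizes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The process algebra BCCSP}

Let $A$ be a countable set of actions with $|A|\geq 2$. We use $a,b,c$ for actions, $v,w$ for words in $A^*$, and $\varepsilon$ for the empty word. Terms $t,u$ are built from $\nil$, variables $x,y,z$, prefixes $at$ and sums $t+u$. Closed terms are denoted by $p,q,r,s$. All terms are taken modulo the laws stating that $+$ is commutative, associative and idempotent with unit $\nil$. Equality of closed terms is then bisimilarity \cite{Gla01}.

We write $t\mv{a}t'$ if $at'$ is a summand of $t$, and extend this notation to words. If $t\mv{w}t'$, then $t'$ is a \emph{$w$-derivative} of $t$, and $w$ belongs to the set $\Tr(t)$ of \emph{traces} of $t$. The \emph{depth} of $t$ is the maximal length of a trace. A \emph{context} $C$ is a closed term with one hole. The \emph{interleaving} of closed terms is defined by
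\[
p\parallel q=\sum_{p\mv{a}p'}a(p'\parallel q)+\sum_{q\mv{a}q'}a(p\parallel q').
\]

\subsection{Semantics}

A \emph{semantics} is a preorder $\sq$ on closed terms that is preserved by prefixes and sums. Its \emph{kernel} is its intersection with its converse. We need the following semantics; the kernel of $\pre{X}$ is denoted by $\eqv{X}$.
\begin{itemize}
\item \emph{Traces}: $p\pre{T}q$ if $\Tr(p)\subseteq\Tr(q)$.
\item \emph{Simulation}: $p\pre{S}q$ if each $p\mv{a}p'$ is matched by some $q\mv{a}q'$ with $p'\pre{S}q'$.
\item \emph{Impossible futures}: $p\pre{IF}q$ if each $p\mv{w}p'$ is matched by some $q\mv{w}q'$ with $\Tr(q')\subseteq\Tr(p')$.
\item \emph{Possible futures}: $\pre{PF}$ is defined likewise, with $\Tr(q')=\Tr(p')$.
\end{itemize}

\subsection{Axiomatization}

An inequation $t\ax u$ is \emph{sound} for $\sq$ if $\sigma(t)\sq\sigma(u)$ for all closed substitutions $\sigma$. An equation $t\approx u$ abbreviates two inequations. Given a set $E$ of inequations, a \emph{step} rewrites $C[\sigma(t)]$ into $C[\sigma(u)]$, where $t\ax u$ is in $E$ and $\sigma$ is closed. A closed inequation $p\ax q$ is derivable from $E$ iff a sequence of steps leads from $p$ to $q$. This defines a semantics $\langle E\rangle$.

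We call $E$ an \emph{axiomatization} of $\sq$ if $\langle E\rangle={\sq}$, that is, if $E$ is sound and ground-complete. It has \emph{bounded depth} if the depths of its terms are bounded. As in \cite{CFG15}, an axiom scheme in which action names range over $A$ counts as one axiom. Finite axiomatizations have bounded depth.

Six axioms play a role. We write \inv{X} for the converse of axiom X.
\[
\begin{array}{l@{\qquad}rcl}
\mathrm{SIM} & x &\ax& x+y\\
\mathrm{SUB} & a(x+y) &\ax& a(x+y)+ax\\
\mathrm{IF1} & a(x+y) &\ax& ax+ay\\
\mathrm{UN} & ax+ay &\ax& ax+ay+a(x+y)\\
\mathrm{JN} & ax+a(x+y)+a(x+z) &\ax& ax+a(x+y)+a(x+z)+a(x+y+z)\\
\mathrm{CV} & ax+a(x+y)+a(x+y+z) &\ax& ax+a(x+y+z)
\end{array}
\]
Note that IF1 implies SUB, and UN implies JN. From \cite{Gla01} we use that
\[
{\pre{S}}=\langle\mathrm{SIM}\rangle,\quad
{\pre{T}}=\langle\mathrm{SIM},\mathrm{IF1}\rangle,\quad
{\eqv{S}}=\langle\mathrm{SUB},\inv{SUB}\rangle,\quad
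{\eqv{T}}=\langle\mathrm{IF1},\inv{IF1}\rangle.
\]
From \cite{CFG15} we use that $\pre{IF}$ is axiomatized by IF1 together with
\[
\mathrm{IF2}\qquad ax+a(y+z)\approx ax+a(y+z)+a(x+y).
\]

\subsection{Transducers}

Describing contexts as action transducers is an idea of Larsen; see \cite{LX91}. Our transducers are unary operators in the style of De Simone \cite{dS85}, extended with lookahead as in \cite{GV92}.

\begin{definition}
A \emph{transducer} is a closed BCCSP term over the alphabet $A^*\times A$. A label is written $w/b$, with \emph{input} $w$ and \emph{output} $b$. A transducer $f$ acts on closed terms by
\[
f[p]=\sum\{\,b\,f'[p']\mid f\mv{w/b}f'\text{ and }p\mv{w}p'\,\}.
\]
A semantics $\sq$ is \emph{scale-free} if $p\sq q$ implies $f[p]\sq f[q]$ for all transducers $f$.
\end{definition}

Write $f\mv{w/v}f'$ if there is a path from $f$ to $f'$ whose inputs concatenate to $w$ and whose outputs concatenate to $v$. By induction on $v$,
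\begin{equation}\label{eq:paths}
f[p]\mv{v}r\quad\text{iff}\quad r=f'[p']\text{ for some }f\mv{w/v}f'\text{ and }p\mv{w}p'.
\end{equation}
It follows that $\pre{T}$ is scale-free, and hence so are $\pre{IF}$ and $\pre{PF}$. Induction on $f$ shows the same for $\pre{S}$ and the nested simulation preorders. Converses and intersections of scale-free semantics are scale-free.

Three constructions will be used. Replacing each action $b$ in $r$ by $\varepsilon/b$ gives a transducer $\hat r$ with $\hat r[p]=r$. The transducers $\mathit{id}_0=\nil$ and $\mathit{id}_{n+1}=\sum_{a\in A'}(a/a)\mathit{id}_n$ act as the identity on terms of depth at most their index over a finite $A'\subseteq A$. Finally, by (\ref{eq:paths}), the transducer
\[
g\circ f=\sum\{\,(w/c)(g'\circ f')\mid g\mv{v/c}g'\text{ and }f\mv{w/v}f'\,\}
\]
satisfies $(g\circ f)[p]=g[f[p]]$.

\begin{definition}
The \emph{hull} $\hull$ of a semantics $\sq$ is the transitive closure of
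\[
\{(f[p],f[q])\mid p\sq q\text{ and $f$ is a transducer}\}.
\]
\end{definition}

The hull contains $\sq$ and is preserved by transducers. It is a semantics, because $a\,f[p]=((\varepsilon/a)f)[p]$ and $f[p]+r=(f+\hat r)[p]$. So it is the least scale-free semantics containing $\sq$. The hull of an equivalence is an equivalence.

\begin{definition}
Let $\delta_m(p)$ be obtained from $p$ by replacing each prefix $a$ by $a^m$. A semantics $\sq$ is \emph{stretchable} if at least one of the following holds:
\begin{enumerate}
\item $p\sq q$ implies $\delta_2(p)\sq\delta_2(q)$;
\item $A$ is infinite, and $p\sq q$ implies $p\parallel r\sq q\parallel r$.
\end{enumerate}
\end{definition}

On any finite set of terms $\delta_2$ is given by a transducer, so scale-free semantics are stretchable. The semantics in \cite{Gla01} all satisfy (1), since $\delta_2$ only inserts states with a single transition.

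The next lemma takes care of contexts.

\begin{lemma}\label{lem:context}
Let $\sq$ be a semantics, $s,s'$ closed terms, and $\mathcal{G}$ a set of transducers that is closed under transitions. Suppose that $((w/b)g)[s]\sq((w/b)g)[s']$ for all $w\neq\varepsilon$, $b\in A$ and $g\in\mathcal{G}$. Then $g[C[s]]\sq g[C[s']]$ for all $g\in\mathcal{G}$ and contexts $C$.
\end{lemma}

\begin{proof}
We apply induction on the depth of $g$, and compare the contributions of each summand $(w/b)g'$ of $g$. Let $v$ be the word of prefixes above the hole of $C$. The $w$-derivatives of $C[s]$ and $C[s']$ agree, with two exceptions. If $w$ is a prefix of $v$, there is a pair $C'[s]$ and $C'[s']$, and induction applies to $g'$. If $w=vw'$ with $w'\neq\varepsilon$, there are the $w'$-derivatives of $s$ and $s'$, and the assumption applies to $(w'/b)g'$.
\end{proof}

\section{Axiomatizability: From Bounded Depth to Depth One}\label{sec:scaling}

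\subsection{Flat laws}

A \emph{family} is a finite set of finite sets. The elements of these sets are called \emph{atoms}. They may be arbitrary objects, and serve as variables. For families $F$ and $G$, the \emph{flat law} $F\ax G$ is the scheme
\[
\sum_{S\in F}a\Big(\sum_{x\in S}x\Big)\ \ax\ \sum_{S\in G}a\Big(\sum_{x\in S}x\Big)\qquad(a\in A).
\]
We write $F\sq G$ if it is sound for $\sq$. Inside a family, sets are written by juxtaposition. Thus IF1 is $\{xy\}\ax\{x,y\}$, and CV is $\{x,xy,xyz\}\ax\{x,xyz\}$. On closed terms, SIM is equivalent to the flat law $\emptyset\ax\{x\}$, that is, $\nil\ax ax$.

A semantics is \emph{flat} if it is axiomatized by its sound flat laws. The goal of this section is the following theorem.

\begin{thm}\label{thm:scaling}
If a stretchable semantics has an axiomatization of bounded depth, then its hull is flat.
\end{thm}

Sound flat laws are obtained by testing for traces. Suppose a \emph{test word} $c_x\in A^*$ is given for each atom $x$ in a finite set $X$. Define
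\[
\theta(r)=\{x\in X\mid c_x\in\Tr(r)\},\qquad \fam_w(p)=\{\theta(p')\mid p\mv{w}p'\}.
\]

\begin{lemma}\label{lem:test}
Let $\sq$ be scale-free. Then $p\sq q$ implies $\fam_w(p)\sq\fam_w(q)$. In particular, \inv{SIM} is sound if ${\sq}\not\subseteq{\pre{T}}$.
\end{lemma}

\begin{proof}
Given an action $a$ and a closed substitution $\sigma$, put
\[
g=\sum\{\,(c_x/b)\hat r\mid x\in X\text{ and }\sigma(x)\mv{b}r\,\}.
\]
Then $g[p']=\sum_{x\in\theta(p')}\sigma(x)$. So applying $(w/a)g$ to $p\sq q$ gives the required instance. If $w\in\Tr(p)\setminus\Tr(q)$, then one atom with test word $\varepsilon$ yields $\{x\}\sq\emptyset$.
\end{proof}

The \emph{standard tests} for $X=\{x_1,\dots,x_n\}$ are $c_{x_j}=a^jb$, for two fixed distinct actions $a,b$. The terms $r_S=\sum_{x\in S}c_x\nil$ satisfy $\theta(r_S)=S$. The \emph{standard instance} of $F\ax G$ is $\sum_{S\in F}ar_S\ax\sum_{S\in G}ar_S$.

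\begin{lemma}\label{lem:closure}
Let $\sq$ be scale-free and $F\sq G$. Let $h(S)=Y\cup\bigcup_{x\in S}Y_x$ for finite sets $Y$ and $Y_x$, and let $K$ be a family. Then $h(F)\cup K\sq h(G)\cup K$, where $h$ is applied to each member.
\end{lemma}

\begin{proof}
For $Y=\emptyset$ this is closure under substitutions and sums. So it suffices to add one new atom to all members of $F$ and $G$. For this, apply Lem.~\ref{lem:test} with $w=a$ to the standard instance, giving the new atom the test word $\varepsilon$.
\end{proof}

\subsection{Sampling a derivation}

Fix $d\geq 0$. A transducer is \emph{long} if every input occurring in it has length greater than $d$. After stretching the argument, any transducer can be replaced by a long one.

\begin{lemma}\label{lem:stretch}
Let $\sq$ be stretchable, $p\sq q$, and $f$ a transducer. Then there are terms $p^+\sq q^+$ and a long transducer $g$ with $g[p^+]=f[p]$ and $g[q^+]=f[q]$.
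\end{lemma}

\begin{proof}
Put $D=d+1$, and let $N$ exceed the depth of $f$.

Suppose that $\delta_2$ preserves $\sq$. Then so does $\delta_m$, where $m\geq ND$ is a power of two. For an action $c$ and a transducer $e$ of depth at most $n\leq N$, define $e^{c,n}$ by translating the summands of $e$ as follows, where $k\geq1$:
\[
\begin{array}{rcl}
(\varepsilon/b)e_1 &\mapsto& (c^D/b)\,e_1^{c,n-1},\\[2pt]
(a_1\cdots a_k/b)e_1 &\mapsto& (c^{nD}a_1^m\cdots a_{k-1}^m a_k^{m-(n-1)D}/b)\,e_1^{a_k,n-1}.
\end{array}
\]
This transducer is long. From $c^{nD}\delta_m(r)$, the first input leads exactly to $c^{(n-1)D}\delta_m(r)$. The second leads exactly to the terms $a_k^{(n-1)D}\delta_m(r')$ with $r\mv{a_1\cdots a_k}r'$. So $e^{c,n}[c^{nD}\delta_m(r)]=e[r]$, by induction on $n$. Take $g=f^{c,N}$, $p^+=c^{ND}\delta_m(p)$ and $q^+=c^{ND}\delta_m(q)$.

Suppose instead that $A$ is infinite and interleaving preserves $\sq$. Pick an action $c$ that does not occur in $p$, $q$ or $f$. Obtain $g$ from $f$ by replacing each input $w$ by $wc^D$, and take $p^+=p\parallel c^{ND}\nil$ and $q^+=q\parallel c^{ND}\nil$.
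\end{proof}

Next we extract flat laws from an axiom. For a term $t$, let $\Vr(t)$ be the set of pairs $(v,x)$ such that the variable $x$ is a summand of a $v$-derivative of $t$.

\begin{lemma}\label{lem:extract}
Let $t\ax u$ be sound for a scale-free semantics $\sq$.
\begin{enumerate}
\item If $w\neq\varepsilon$, then $\{\Vr(t')\mid t\mv{w}t'\}\sq\{\Vr(u')\mid u\mv{w}u'\}$.
\item If $\Vr(t)\not\subseteq\Vr(u)$, then \inv{SIM} is sound. If $\Vr(u)\not\subseteq\Vr(t)$, then $\mathrm{SIM}$ is sound.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the last letter of $w$, and let $c\neq b$. Choose $n$ greater than $|w|$ and the depths of $t$ and $u$. Enumerate the variables as $x_1,x_2,\dots$, and put $\rho(x_j)=c^{jn}b\nil$. As atoms take the elements of the sets $\Vr(t')$, for $t'$ a derivative of $t$ or $u$. Give the atom $(v,x_j)$ the test word $vc^{jn}b$.

We claim that $\theta(\rho(t'))=\Vr(t')$ for each such $t'$. The inclusion $\supseteq$ is clear. Conversely, let $vc^{jn}b\in\Tr(\rho(t'))$. This word is too long to be a trace of $t'$, and it ends in $b$. So it equals $v'c^{j'n}b$ for some $(v',x_{j'})\in\Vr(t')$. As $|v|,|v'|<n$, comparing lengths gives $j=j'$, and then $v=v'$.

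No nonempty suffix of $w$ is a trace of a term $\rho(x_j)$. Hence the $w$-derivatives of $\rho(t)$ are just the terms $\rho(t')$ with $t\mv{w}t'$, and similarly for $u$. Now (1) follows by applying Lem.~\ref{lem:test} to $\rho(t)\sq\rho(u)$.

For (2), use any nonempty $w$. By the claim, $\Vr(t)\not\subseteq\Vr(u)$ implies $\Tr(\rho(t))\not\subseteq\Tr(\rho(u))$, so Lem.~\ref{lem:test} applies. The other statement is the same one for the converse of $\sq$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:scaling}]
Let $E$ axiomatize $\sq$, with terms of depth at most $d$. Let $\sq_1$ be the semantics generated by the flat laws that are sound for $\hull$. We must show that $p\sq q$ implies $f[p]\sq_1 f[q]$. By Lem.~\ref{lem:stretch} we may assume that $f$ is long. By transitivity we may assume that $p=C[\sigma(t)]$ and $q=C[\sigma(u)]$ with $t\ax u$ in $E$. By Lem.~\ref{lem:context} it now suffices to prove
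\[
e[\sigma(t)]\sq_1 e[\sigma(u)]\qquad\text{for $e=(w/b)g$ with $w\neq\varepsilon$ and $g$ long.}
\]

A $w$-derivative of $\sigma(t)$ is either $\sigma(t')$ with $t\mv{w}t'$, or a $w$-derivative of $v\sigma(x)$ with $(v,x)\in\Vr(t)$ and $|v|<|w|$. Moreover, each input of $g$ is longer than the depth of $t'$, so
$g[\sigma(t')]=\sum_{(v,x)\in\Vr(t')}g[v\sigma(x)]$. Therefore
\[
e[\sigma(t)]\ =\ \sum_{t\mv{w}t'}b\Big(\sum_{(v,x)\in\Vr(t')}g[v\sigma(x)]\Big)\ +\sum_{(v,x)\in\Vr(t),\ |v|<|w|}e[v\sigma(x)],
\]
and the same holds for $u$. Apply Lem.~\ref{lem:extract} to $\hull$. By its first part, the first sums for $t$ and $u$ form an instance of a sound flat law. By its second part, sound flat laws remove from the second sum the summands indexed by $\Vr(t)\setminus\Vr(u)$, and add those indexed by $\Vr(u)\setminus\Vr(t)$.
\end{proof}

\section{Classification of the Scale-Free Semantics}\label{sec:class}

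\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & semantics & axioms\\
\hline
equivalences & bisimilarity & none\\
 & $\eqv{S}$ & SUB, \inv{SUB}\\
 & $\eqv{T}$ & IF1, \inv{IF1}\\
 & universal relation & SIM, \inv{SIM}\\
\hline
simulation and & $\pre{S}$ & SIM\\
trace preorders & $\pre{T}$ & SIM, IF1\\
 & ${\pre{S}}\cap{\eqv{T}}$ & SUB, \inv{IF1}\\
\hline
futures preorders & see Prop.~\ref{prop:ift} & IF1\\
 & & IF1, CV\\
 & & IF1, JN\\
 & & IF1, JN, CV\\
 & impossible futures traces & IF1, UN\\
 & $\pre{IF}$ & IF1, UN, CV\\
\hline
\end{tabular}
\medskip
\caption{The finitely axiomatizable scale-free semantics, up to converse}\label{tab:list}
\end{table}

The six \emph{futures preorders} are defined by the axioms listed for them in Table~\ref{tab:list}.

\begin{thm}\label{thm:main}
For a scale-free semantics $\sq$ the following are equivalent:
\begin{enumerate}
\item $\sq$ has a finite axiomatization;
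\item $\sq$ has an axiomatization of bounded depth;
\item $\sq$ is flat;
\item $\sq$ or its converse occurs in Table~\ref{tab:list}.
\end{enumerate}
There are exactly $4+2\cdot 9=22$ such semantics.
\end{thm}

The implication from (1) to (2) is trivial, and Thm.~\ref{thm:scaling} leads from (2) to (3). Sect.~\ref{sec:list} shows that the table describes 22 distinct, finitely axiomatizable, scale-free semantics. The remaining subsections prove that (3) implies (4).

\subsection{The listed semantics}\label{sec:list}

The first seven rows are scale-free by Sect.~\ref{sec:prelim}, and only the seventh axiomatization needs a proof. Its axioms are sound. They imply \inv{SUB}, so they derive all simulation equivalences. Put $\ell(q)=\sum_{w\in\Tr(q)}w\nil$. By \inv{IF1} and induction we derive
\[
\ell(q)=\sum_{q\mv{a}q'}\ \sum_{w\in\Tr(q')}aw\nil\ \ax\ \sum_{q\mv{a}q'}a\,\ell(q')\ \ax\ q.
\]
If $p\pre{S}q$ and $p\eqv{T}q$, then $\ell(q)\pre{S}p$, and so $p\approx p+\ell(q)\ax p+q\approx q$.

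The last row is $\pre{IF}$, because UN and CV follow from IF2, while IF1, UN and CV yield both directions of IF2:
\[
\{x,yz\}\ax\{x,yz,xyz\}\ax\{x,yz,xy\}\ax\{x,yz,xy,xyz\}\ax\{x,yz,xyz\}\ax\{x,yz\}.
\]
In particular, all futures preorders are included in $\pre{IF}$.

\begin{proposition}
The futures preorders are scale-free.
\end{proposition}

\begin{proof}
Let $F\ax G$ be an axiom of a futures preorder $\sq$. Note that $\bigcup F=\bigcup G$. For a closed substitution $\sigma$ and a transducer $f$, put $f_S=f[\sum_{x\in S}\sigma(x)]$. By Lem.~\ref{lem:context} it suffices to treat a transducer $(w/b)f$ with $w\neq\varepsilon$, applied to an instance of the axiom. If $|w|\geq 2$, the two sides have the same $w$-derivatives. For $|w|=1$ we need the second of the statements
\[
(\alpha)\quad\sum_{S\in F}f_S\sq\sum_{S\in G}f_S,\qquad\qquad
(\beta)\quad\sum_{S\in F}bf_S\sq\sum_{S\in G}bf_S\quad(b\in A).
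\]
We prove both by induction on the depth of $f$. In $(\alpha)$, a summand of $f$ with nonempty input contributes equally to both sides, and a summand $(\varepsilon/b)f'$ is handled by $(\beta)$ for $f'$. It remains to infer $(\beta)$ from $(\alpha)$.

For IF1 we have $bf_{xy}\sq b(f_x+f_y)\sq bf_x+bf_y$. This completes the induction for IF1. As $(\alpha)$ for IF1 holds for every $\sigma$, we may now use that $f_S\sq f_S+f_{S'}$ whenever $S'\subseteq S$.

For UN, the axiom adds the summand $b(\sum_{S\in F}f_S)$ to the left side of $(\beta)$. For JN, first add $b(f_x+f_{xy})$ and $b(f_x+f_{xz})$ by the fact just noted; the axiom then adds $b(\sum_{S\in F}f_S)$. In both cases, apply $(\alpha)$ inside this summand, and split all added summands by IF1. Since $F\subseteq G$, the result is $\sum_{S\in G}bf_S$.

For CV we have
\begin{align*}
bf_x+bf_{xy}+bf_{xyz}
&\sq bf_x+b(f_x+f_{xy})+b(f_x+f_{xy}+f_{xyz})\\
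&\sq bf_x+b(f_x+f_{xy}+f_{xyz})\\
&\sq bf_x+b(f_x+f_{xyz})\ \sq\ bf_x+bf_{xyz}.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:distinct}
The 22 semantics are pairwise distinct.
\end{proposition}

\begin{proof}
The first seven rows and their converses give ten semantics. They are told apart by the soundness of SIM, SUB, IF1 and their converses, as the instances with $x=a\nil$ and $y=b\nil$ show. For each of the ten, SUB and \inv{SUB} are both sound or both unsound. A futures preorder satisfies SUB but not \inv{SUB}, since $ab\nil+a\nil\not\pre{IF}ab\nil$. So it remains to separate the six futures preorders.

Consider a derivation of the standard instance of a flat law from IF1, UN, JN and CV, and apply $\fam_a$ to its terms. These axioms preserve traces, so a step under a prefix leaves the family unchanged. Any other step leaves it unchanged or applies the axiom to it, with sets substituted for the variables. Now use the following invariants.
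\begin{itemize}
\item IF1 and CV preserve ``no member contains both $y$ and $z$''. So they do not derive JN.
\item IF1, UN and JN preserve ``some member contains $y$ but not $z$''. So they do not derive CV.
\item Over the atoms $x,y$, the axioms IF1, JN and CV preserve ``$\emptyset$ is a member or $xy$ is not''. Indeed, none of them removes $\emptyset$, only JN could create $xy$, and JN adds nothing to a family of singletons. So they do not derive UN.\qedhere
\end{itemize}
\end{proof}

\subsection{Stretching a flat law}

For the rest of Sect.~\ref{sec:class}, let $\sq$ be flat and scale-free. Its converse is then flat and scale-free too, so each statement below has a dual.

A \emph{configuration} $\Phi$ is a finite set of families. The members of these families are its \emph{leaves}. By treating leaves as atoms, $\Phi$ is itself a family. A \emph{move} from $\Phi$ to $\Phi'$ is of one of two kinds:
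\begin{itemize}
\item \emph{outer}: $\Phi\sq\Phi'$;
\item \emph{inner}: $\Phi=\Psi\cup\{H\}$ and $\Phi'=\Psi\cup\{H'\}$ with $H\sq H'$.
\end{itemize}
A \emph{run} for $F\ax G$ is a sequence of moves from $\{\{S\}\mid S\in F\}$ to $\{\{S\}\mid S\in G\}$ in which all leaves are sets of atoms of $F\cup G$.

\begin{lemma}\label{lem:run}
Every sound flat law has a run.
\end{lemma}

\begin{proof}
Apply $(a/a)(\varepsilon/a)\mathit{id}_n$, for large $n$, to the standard instance. This gives
\[
\sum_{S\in F}aar_S\ \sq\ \sum_{S\in G}aar_S.
\]
Take a derivation of this inequation from sound flat laws. Map each term $s$ in it to $\conf(s)=\{\fam_a(s')\mid s\mv{a}s'\}$. The first and last configuration are as required.

A step under a prefix rewrites $r+cs_1$ into $r+cs_2$ with $s_1\sq s_2$. If $c=a$, it gives an inner move by Lem.~\ref{lem:test}. Any other step applies a sound law $F_0\ax G_0$, with an action $c$ and a substitution $\sigma$, beside a term $r$. If $c=a$, it turns $\conf(r)\cup h(F_0)$ into $\conf(r)\cup h(G_0)$, where $h(S)=\bigcup_{y\in S}\fam_a(\sigma(y))$. This is an outer move by Lem.~\ref{lem:closure}. In both cases nothing changes if $c\neq a$.
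\end{proof}

The unsoundness of a single axiom restricts all sound flat laws.

\begin{lemma}\label{lem:split}
Let $F\sq G$ and $S\in F$.
\begin{enumerate}
\item If \inv{SUB} is unsound, then $S$ includes a member of $G$.
\item If $\mathrm{CV}$ is unsound, then for each $i\in S$ there is an $M\in G$ with $i\in M\subseteq S$.
\item If \inv{JN} is unsound, then $S$ is included in a member of $G$. Consequently ${\sq}\subseteq{\pre{S}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lem.~\ref{lem:closure}, with maps $h$ that put the atom $x$ into every set.

(1) Suppose not. Let $h$ send the atoms outside $S$ to $y$ and erase the others. Adding the set $xy$ to both sides gives $\{x,xy\}\sq\{xy\}$, which is \inv{SUB}.

(2) Suppose the claim fails for $i$. Let $h$ send $i$ to $y$, send the atoms outside $S$ to $yz$, and erase the others. Then $h(S)=xy$ and $h(G)\subseteq\{x,xyz\}$. Adding the sets $x$ and $xyz$ gives CV.

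(3) Let $P(k)$ state that, for every sound law $F\ax G$, each set $R$ of at most $k$ atoms that is included in a member of $F$ is included in a member of $G$.

Suppose $R$ violates $P(2)$. Write $R=R_1\cup R_2$ with $|R_1|,|R_2|\leq1$. Let $h(S')$ contain $y$ iff $R_1\subseteq S'$, and $z$ iff $R_2\subseteq S'$. This map has the form required in Lem.~\ref{lem:closure}. Adding the sets $x$, $xy$ and $xz$ gives \inv{JN}. Hence $P(2)$ holds.

Assume $P(k)$, and let $R=R_1\cup R_2$ be included in a member of $F$, with $|R_1|,|R_2|\leq k$. Along a run for $F\ax G$, consider the property that some family in the configuration has members $S_1\supseteq R_1$ and $S_2\supseteq R_2$. It holds initially. Outer moves preserve it by $P(2)$, and inner moves by $P(k)$. At the end $S_1=S_2\in G$. This proves $P(2k)$, and thus the first claim. It follows that every sound flat law is sound for $\pre{S}$. As $\sq$ is flat, ${\sq}\subseteq{\pre{S}}$.
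\end{proof}

\subsection{Trace, simulation and bisimulation semantics}

\begin{proposition}\label{prop:both}
If $\mathrm{SUB}$ and \inv{SUB} are both sound, then $\sq$ or its converse occurs in rows 2--7 of Table~\ref{tab:list}.
\end{proposition}

\begin{proof}
We have ${\eqv{S}}\subseteq{\sq}$. Modulo $\eqv{S}$, the instance of \inv{JN} with $x=\nil$ is IF1. So by Lem.~\ref{lem:split}(3), either IF1 is sound or ${\sq}\subseteq{\pre{S}}$. By Lem.~\ref{lem:test}, either \inv{SIM} is sound or ${\sq}\subseteq{\pre{T}}$. The duals hold as well.

If SIM and \inv{SIM} are both sound, then $\sq$ is universal. If only SIM is sound, then ${\pre{S}}\subseteq{\sq}\subseteq{\pre{T}}$. In that case $\sq$ is $\pre{T}$ if IF1 is sound, and $\pre{S}$ otherwise. The case where only \inv{SIM} is sound is dual.

If neither is sound, then ${\sq}\subseteq{\eqv{T}}$. Now $\sq$ is $\eqv{T}$ if IF1 and \inv{IF1} are both sound, and $\eqv{S}$ if neither is. It is ${\pre{S}}\cap{\eqv{T}}$ if only \inv{IF1} is sound, and the converse of this if only IF1 is.
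\end{proof}

\begin{proposition}\label{prop:neither}
If $\mathrm{SUB}$ and \inv{SUB} are both unsound, then $\sq$ is bisimilarity.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:split}(1) and its dual:
\begin{quote}
$(*)$ in a sound flat law, each member of either side includes a member of the other side.
\end{quote}
Fix a finite set $X$ of atoms. Let $\kappa$ map the families over $X$ to finite sets, such that $\kappa(H)=\bigcup_{S\in H}\kappa(\{S\})$, and $H\sq H'$ implies $\kappa(H)=\kappa(H')$. Apply $\kappa$ to all families in a run for a sound law $F\ax G$ over $X$. Inner moves become trivial, and outer moves remain sound by Lem.~\ref{lem:closure}. Hence
\begin{equation}\label{eq:kappa}
\{\kappa(\{S\})\mid S\in F\}\ \sq\ \{\kappa(\{S\})\mid S\in G\}.
\end{equation}

Let ${\uparrow}H$ and ${\downarrow}H$ be the upward and downward closure of $H$ among the subsets of $X$. By $(*)$ we may take $\kappa(H)={\uparrow}H$. Since ${\uparrow}\{S'\}\subseteq{\uparrow}\{S\}$ means $S\subseteq S'$, applying $(*)$ to (\ref{eq:kappa}) gives ${\downarrow}F={\downarrow}G$.

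This holds for every sound law over $X$. So we may next take for $\kappa(H)$ the disjoint union of ${\uparrow}H$ and ${\downarrow}H$. Now $\kappa(\{S'\})\subseteq\kappa(\{S\})$ means $S=S'$, and applying $(*)$ to (\ref{eq:kappa}) gives $F=G$. Thus all sound flat laws are trivial.
\end{proof}

\subsection{The futures preorders}

\begin{proposition}\label{prop:one}
If $\mathrm{SUB}$ is sound and \inv{SUB} is not, then $\sq$ is a futures preorder.
\end{proposition}

We assume this hypothesis throughout the subsection. Each of SIM and \inv{SIM} implies \inv{SUB}, so both are unsound. Hence ${\sq}\subseteq{\eqv{T}}$ by Lem.~\ref{lem:test} and its dual. Inspecting the standard instance, and using Lem.~\ref{lem:split}(1), we find for every sound law $F\ax G$:
\begin{itemize}
\item[(L1)] $\bigcup F=\bigcup G$, and $F=\emptyset$ iff $G=\emptyset$;
\item[(L2)] each member of $F$ includes a member of $G$.
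\end{itemize}
These facts apply to the moves of a run for $F\ax G$. They give (L3) directly, and (L4) by induction backwards along the run.
\begin{itemize}
\item[(L3)] An outer move keeps the set of leaves, and an inner move has $\bigcup H=\bigcup H'$.
\item[(L4)] Each leaf includes a member of $G$, and no configuration contains the empty family.
\end{itemize}

\begin{lemma}\label{lem:if1}
$\mathrm{IF1}$ is sound.
\end{lemma}

\begin{proof}
A run for SUB ends in a configuration $\Phi'=\{\{S_1\},\{S_2\}\}$ with $S_1\neq S_2$, and starts in a different one. Consider its last move that changes the configuration, say from $\Phi$ to $\Phi'$. By (L1) and (L2), $H\sq\{S\}$ implies $H=\{S\}$. So the move is outer.

Rename the atoms $S_1,S_2$ to $x,y$. Then $\Phi\sq\{x,y\}$ and $\Phi\neq\{x,y\}$. By (L1) and (L2), $xy\in\Phi\subseteq\{x,y,xy\}$. Adding $x$ and $y$ gives $\{x,y,xy\}\sq\{x,y\}$. And SUB gives $\{xy\}\sq\{x,y,xy\}$.
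\end{proof}

Let $F\sq G$ with $F\neq\emptyset$. If UN is sound, let $F^*$ be the closure of $F$ under binary unions. Otherwise, let $F^*$ be its closure under those unions $S\cup S'$ for which $S\cap S'$ includes a member of $G$. The maximal members of $F^*$ are called \emph{blocks}.

\begin{lemma}\label{lem:blocks}
Each member of $G$ is included in a block. Each block is the union of the members of $G$ that it includes.
\end{lemma}

\begin{proof}
If UN is sound, the only block is $\bigcup F$, and (L1) applies. So let UN be unsound, and take a run for $F\ax G$. By maximality, the intersection of two blocks includes no member of $G$. By (L4), no leaf is therefore included in two blocks.

We claim that for each family $H$ in the run, $\bigcup H$ is included in a block. This holds initially, and inner moves preserve it. Consider an outer move from $\Phi$ to $\Phi'$, where $\Phi$ satisfies the claim. By (L3), each leaf of $\Phi'$ lies in exactly one block. Suppose that a family in $\Phi'$ has one leaf inside a block $B$ and one in another block. Send the leaves inside $B$ to $x$ and all others to $y$. By (L4), the image of $\Phi$ is included in $\{x,y\}$, and that of $\Phi'$ in $\{x,y,xy\}$. The latter contains $xy$. Adding $x$ and $y$ shows that UN is sound, a contradiction. This proves the claim.

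For the last configuration, the claim is the first statement. By the claim and (L3), the union of the leaves inside a block $B$ is constant along the run. Initially it is $B$, since $B$ is a union of members of $F$. This gives the second statement.
\end{proof}

For an atom $i$, let $\Gamma_i$ be the graph whose vertices are the members of $F$ that contain $i$. Two vertices are adjacent if their intersection includes a member of $G$.

\begin{lemma}\label{lem:graph}
If $\mathrm{JN}$ is unsound and $G\subseteq F$, then each connected component of $\Gamma_i$ contains a member of $G$.
\end{lemma}

\begin{proof}
Take a run for $F\ax G$. By the dual of Lem.~\ref{lem:split}(3), each family present after an outer move is included in a family present before it. Together with (L3), this shows that $\bigcup H$ is included in a member of $F$, for each family $H$ in the run.

Fix a component $K$. We show that each configuration has a leaf $N$ with $i\in N\subseteq S$ for some $S\in K$. This holds initially. It could only be lost in an inner move that replaces a family $H\ni N$ by some $H'$. Pick $S'\in F$ with $\bigcup H\subseteq S'$. Then $i\in N\subseteq S\cap S'$, so $S'\in K$ by (L4). By (L3) there is an $N'\in H'$ with $i\in N'\subseteq S'$, as required.

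In the last configuration $N\in G\subseteq F$. This vertex is equal or adjacent to $S$, so $N\in K$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:one}]
Let $E$ consist of IF1 and those of UN, JN and CV that are sound. Then $\langle E\rangle$ is a futures preorder, and it is included in $\sq$ by Lem.~\ref{lem:if1}. It remains to derive each sound law $F\ax G$ from $E$. By (L1) we may assume that both families are nonempty. Since $F\sq F\cup G\sq G$, we may also assume that $F\subseteq G$ or $G\subseteq F$.

With IF1 one can add a subset of a member to a family. One can also \emph{split} a member, that is, replace it by one or more sets of which it is the union. The following four cases are exhaustive.

\smallskip\noindent
\emph{Case 1: $F\subseteq G$ and JN is unsound.} By the dual of Lem.~\ref{lem:split}(3), each member of $G$ is a subset of a member of $F$. So it can be added.

\smallskip\noindent
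\emph{Case 2: $G\subseteq F$ and CV is unsound.} By Lem.~\ref{lem:split}(2) and (L2), each member of $F$ splits into members of $G$.

\smallskip\noindent
\emph{Case 3: JN is sound, and $F\subseteq G$ or CV is sound.} Add the members of $F^*$ in the order in which they are generated. If UN is sound, this is immediate. Otherwise, to add $S\cup S'$, first add a member of $G$ included in $S\cap S'$, and then apply JN. By Lem.~\ref{lem:blocks}, all members of $G$ can be added next. So $F\ax F^*\cup G$ is derivable.

If $F\subseteq G$, split each member of $F^*$ into members of $F$. If CV is sound, use it to remove the members of $F^*$ that are neither blocks nor in $G$. This is possible because, by (L2), each of them lies between a member of $G$ and a block. Then split the blocks into members of $G$, by Lem.~\ref{lem:blocks} and (L2).

\smallskip\noindent
\emph{Case 4: $G\subseteq F$, CV is sound, and JN is unsound.} For $i\in S\in F$ put
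\[
S_i=\{i\}\cup\bigcup\{M\in G\mid M\subseteq S\}.
\]
Let $L_k$ consist of the members of $G$ and all $S_i$ for which $S$ has distance at most $k$ in $\Gamma_i$ to a member of $G$. Then $L_0=G$. A nonempty $S\in F$ splits into the sets $S_i$, and an empty one is in $G$ by (L2). So by Lem.~\ref{lem:graph}, $F\ax L_k$ is derivable for large $k$.

It remains to derive $L_{k+1}\ax L_k$. Let $S$ have distance $k+1$ in $\Gamma_i$. Pick a neighbor $S'$ at distance $k$, and $M\in G$ with $M\subseteq S\cap S'$. Then
\[
L_k\cup\{S_i\}\ \ax\ L_k\cup\{M\cup\{i\}\}\ \ax\ L_k.
\]
The first step splits $S_i$ into $M\cup\{i\}$ and members of $G$. The second is CV, since $M\subseteq M\cup\{i\}\subseteq S'_i$ and $M,S'_i\in L_k$. Summing over all such $S$ and $i$ finishes the derivation.
\end{proof}

Props.~\ref{prop:both}, \ref{prop:neither} and~\ref{prop:one}, together with the dual of the last one, cover all flat scale-free semantics. This completes the proof of Thm.~\ref{thm:main}.

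\section{Application to the Spectrum}\label{sec:apps}

\subsection{Stretchable semantics}

Thms.~\ref{thm:scaling} and~\ref{thm:main} combine into the following statement.

\begin{thm}\label{thm:hull}
If a stretchable semantics has an axiomatization of bounded depth, then its hull is one of the 22 semantics of Thm.~\ref{thm:main}. For an equivalence, the hull is bisimulation, simulation, trace or universal equivalence.
\end{thm}

\begin{example}
The hull forgets decorations such as refusal sets and ready sets. The ready simulation preorder relates $a\nil$ to $a\nil+aa\nil$. By the dual of Lem.~\ref{lem:test}, its hull satisfies SIM. So every semantics between it and $\pre{S}$ has hull $\pre{S}$. The possible worlds preorder moreover relates $a(aa\nil+ab\nil)$ to $aaa\nil+aab\nil$. The test words $aa$ and $ab$ turn this into IF1. So the possible worlds, ready trace, failure trace, readiness, failures and completed trace preorders all have hull $\pre{T}$.
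\end{example}

\begin{cor}\label{cor:gap}
Let $\sq$ be stretchable, with an axiomatization of bounded depth. If $\sq$ is included in $\eqv{IF}$ or in $\pre{PF}$, then it is bisimilarity.
\end{cor}

\begin{proof}
Both $\eqv{IF}$ and $\pre{PF}$ are scale-free, so the hull of $\sq$ is included in one of them. Each of the 22 semantics other than bisimilarity satisfies IF1 or \inv{SUB}. Neither axiom is sound for $\eqv{IF}$ or for $\pre{PF}$; take $x=a\nil$ and $y=b\nil$. So the hull is bisimilarity, and hence so is $\sq$.
\end{proof}

Some hypothesis like stretchability is needed here. The congruence $\langle\mathrm{IF2}\rangle$ is finitely axiomatized, is included in $\eqv{IF}$, and is not bisimilarity.

\subsection{Preorders versus equivalences}

\begin{cor}\label{cor:kernel}
A finitely axiomatizable scale-free semantics has a kernel without a finite axiomatization iff it is a futures preorder or the converse of one.
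\end{cor}

\begin{proof}
The kernels of the other ten semantics occur in Table~\ref{tab:list}. The kernel of a futures preorder is scale-free and included in $\eqv{IF}$. It is not bisimilarity, since IF1 derives both directions of $\{x,y,xyz\}\approx\{x,y,xy,xyz\}$. Now apply Cor.~\ref{cor:gap}.
\end{proof}

Besides $\pre{IF}$, two futures preorders have a simple operational description. For $\mathrm{N}\in\{\mathrm{T},\mathrm{S}\}$, write $p\sq_{\mathrm N}q$ if each path $p=p_0\mv{a_1}\cdots\mv{a_k}p_k$ with $k\geq0$ is matched by a path $q=q_0\mv{a_1}\cdots\mv{a_k}q_k$ with $q_j\pre{N}p_j$ for all $j$. The relation $\sq_{\mathrm T}$ is the impossible futures trace preorder of \cite{FGPR13}.

\begin{proposition}\label{prop:ift}
${\sq_{\mathrm S}}=\langle\mathrm{IF1}\rangle$ and ${\sq_{\mathrm T}}=\langle\mathrm{IF1},\mathrm{UN}\rangle$.
\end{proposition}

\begin{proof}
Both relations are semantics, and soundness is immediate from the definition.

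First we derive $p\ax p+q$ whenever $q\pre{N}p$, by induction on $q$. Let $q\mv{a}q'$. For S, let $r$ be an $a$-derivative of $p$ that simulates $q'$. For T, let $r$ be the sum of all $a$-derivatives of $p$. In both cases $q'\pre{N}r$, and $p\approx p+ar$ is derivable. So
\[
p\approx p+ar\ax p+a(r+q')\ax p+ar+aq'\approx p+aq'.
\]
Summing over the summands of $q$ gives $p\ax p+q$.

Now let $p\sq_{\mathrm N}q$. We derive $p\ax q$ by induction on $p$. For $p\mv{a}p'$, let $Q$ be the set of $a$-derivatives $q'$ of $q$ with $q'\pre{N}p'$. Then $Q\neq\emptyset$ and $p'\sq_{\mathrm N}\sum Q$. Hence $ap'\ax a(\sum Q)\ax\sum_{q'\in Q}aq'$. It follows that $p\ax p+q\ax q$.
\end{proof}

\subsection{Finite bases}

An axiomatization is \emph{$\omega$-complete} if it derives each open inequation of which it derives all closed instances. A \emph{finite basis} is a finite $\omega$-complete axiomatization.

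\begin{cor}
If $A$ is infinite, then the scale-free semantics with a finite basis are exactly the 22 of Thm.~\ref{thm:main}.
\end{cor}

\begin{proof}
We show that the listed axiomatizations are $\omega$-complete, by Groote's inverted substitutions \cite{Gro90}, as adapted to preorders in \cite{CFG15}. Given $t\ax u$, substitute $a_y\nil$ for each of its variables $y$, with distinct fresh actions $a_y$. In a derivation of this instance, replace each outermost subterm $a_yp$ by $y$. A step below a prefix $a_y$ becomes trivial. So does a step whose axiom has the action $a_y$, because both sides of the axiom become $y$. Every other step remains an application of its axiom. The result is a derivation of $t\ax u$.
\end{proof}

\section{Weak Impossible Futures and Contrasimulation}\label{sec:weak}

In this section $A$ is infinite, and terms are BCCS terms: they may also contain the hidden prefix $\tau\notin A$. We let $\alpha$ range over $A\cup\{\tau\}$. Interleaving treats $\tau$ like any other action. For $w\in A^*$ we write $t\wmv{w}t'$ if there is a path from $t$ to $t'$ whose visible actions spell $w$; then $w$ is a \emph{weak trace} of $t$. A term is \emph{stable} if it has no $\tau$-transition.

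\emph{Weak impossible futures equivalence} $p\eqv{WIF}q$ holds if $p$ and $q$ are both stable or both unstable, each $p\wmv{w}p'$ is matched by some $q\wmv{w}q'$ such that all weak traces of $q'$ are weak traces of $p'$, and symmetrically \cite{VM01,CFG15}.

A \emph{contrasimulation} \cite{Gla93,VM01} is a relation $R$ such that $p\mathrel{R}q$ and $p\wmv{w}p'$ imply $q\wmv{w}q'$ for some $q'$ with $q'\mathrel{R}p'$. The largest one, $\pre{C}$, is a preorder, and $p\wmv{\varepsilon}p'$ implies $p'\pre{C}p$. \emph{Rooted contrasimilarity} $p\eqv{RC}q$ holds if $p\pre{C}q\pre{C}p$ and the two terms are both stable or both unstable.

\begin{thm}\label{thm:weak}
Among the congruences for BCCS and interleaving that are included in $\eqv{WIF}$ and have an axiomatization of bounded depth over BCCS, there is a coarsest one. It is $\eqv{RC}$, and it has a finite axiomatization.
\end{thm}

We first check that $\eqv{RC}$ belongs to this class. Its characteristic laws are known \cite{Gla93,VM01}; see also \cite{BM21}. A proof is included for convenience.

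\begin{proposition}\label{prop:contra}
The relation $\eqv{RC}$ is a congruence for BCCS and interleaving, is included in $\eqv{WIF}$, and is axiomatized by
\[
\tau x\approx\tau x+x,\qquad\tau(\tau x+y)\approx\tau x+y,\qquad\alpha(\tau x+\tau y)\approx\alpha x+\alpha y.
\]
\end{proposition}

\begin{proof}
The inclusion holds because $\pre{C}$ implies inclusion of weak traces. The pairs $(p\parallel r,q\parallel r)$ with $p\pre{C}q$ form a contrasimulation. For $p\eqv{RC}q$, so does $\pre{C}$ extended with $(\alpha p,\alpha q)$, $(p+r,q+r)$ and their converses. Here, if a nonempty path of $p$ is matched by the empty path of $q$, then $q$ is unstable, and a $\tau$-transition of $q$ serves instead. Soundness of the three axioms follows from the definition.

The axioms yield $\alpha\tau x\approx\alpha x$ and $\alpha(\tau x+y)\approx\alpha(\tau(\tau x+y)+\tau x)\approx\alpha(\tau x+y)+\alpha x$. So they imply Milner's $\tau$-laws, and with them his absorption property \cite{Mil89}: $q\approx q+\alpha q'$ is derivable if $q\wmv{\varepsilon}\mv{\alpha}\wmv{\varepsilon}q'$. For $p\pre{C}q$ we derive
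\[
\text{(i)}\ \ q\approx q+ap'\ \text{ whenever }p\mv{a}p',\qquad\qquad\text{(ii)}\ \ \tau q\approx\tau q+\tau p.
\]
We use induction on a bound for the length of the weak traces of $q$. For each bound, (i) is proved first.

For (i), put $r=\sum\{\tau q'\mid q\wmv{a}q'\}$. Then $p'\pre{C}r$, so $\tau r\approx\tau r+\tau p'$ by induction. Prefixing with $a$ gives $ar\approx ar+ap'$. The last two axioms give $ar\approx\sum\{aq'\mid q\wmv{a}q'\}$, which $q$ absorbs.

For (ii), use an inner induction on $p$. Together with (i) and $\tau q\approx\tau q+q$, it gives $\tau q\approx\tau q+p$. If $p$ is unstable, then $p\approx\tau p$ and we are done. If $p$ is stable, pick a stable $q'$ with $q\wmv{\varepsilon}q'\pre{C}p$. Stability of $p$ forces $p\pre{C}q'$. So (i) gives $p\approx p+q'\approx q'$, and $\tau q$ absorbs $\tau q'$.

Finally, let $p\eqv{RC}q$. If both are stable, then (i) gives $p\approx p+q\approx q$. Otherwise (ii) gives $p\approx\tau p\approx\tau p+\tau q\approx\tau q\approx q$.
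\end{proof}

Let $\precsim_d$ be the largest relation that satisfies the condition on contrasimulations for all words of length greater than $d$. The identity satisfies this condition, and so does the composition of $\precsim_d$ with itself. Hence $\precsim_d$ is a preorder.

\begin{lemma}\label{lem:weak}
Let $E$ be a set of equations that are sound for $\eqv{WIF}$, with terms of depth at most $d$. Then $\langle E\rangle\subseteq{\precsim_d}$.
\end{lemma}

\begin{proof}
Now let $\Vr(t)$ consist of the pairs $(v,x)$ such that $t\wmv{v}t'$ for some $t'$ with summand $x$. Consider an equation $t\approx u$ of $E$, in either direction. Substitute $a_x\nil$ for each variable $x$, with distinct fresh actions $a_x$. Soundness of this instance gives $\Vr(t)=\Vr(u)$. It also shows that each $t\wmv{w}t'$ is matched by some $u\wmv{w}u'$ with $\Vr(u')\subseteq\Vr(t')$. If the first path is nonempty, the second can be chosen nonempty. Indeed, if the second is empty, then $t$ and hence $u$ is unstable, and any $\tau$-transition of $u$ will do.

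We show that the union of $\precsim_d$ with the symmetric relation of single steps satisfies the defining condition of $\precsim_d$. The lemma then follows by transitivity. Consider a path $C[\sigma(t)]\wmv{w}p'$.
\begin{itemize}
\item The path uses no transition of $\sigma(t)$. Then $C[\sigma(u)]$ follows it, either to $p'$ itself or to a term one step away from $p'$.
\item The path enters $\sigma(t)$ and uses a transition of some $\sigma(x)$. Since $\Vr(t)=\Vr(u)$, also $C[\sigma(u)]\wmv{w}p'$.
\item The path ends with the image of a nonempty path from $t$ to some $t'$, so that $p'=\sigma(t')$. Then $C[\sigma(u)]\wmv{w}\sigma(u')$ with $\Vr(u')\subseteq\Vr(t')$. Any path $\sigma(u')\wmv{v}r$ with $|v|>d$ uses a transition of some $\sigma(x)$. So $\sigma(t')\wmv{v}r$ as well. Hence $\sigma(u')\precsim_d p'$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:weak}]
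Let $\equiv$ be a congruence in the stated class, axiomatized with terms of depth at most $d$. By Prop.~\ref{prop:contra}, it suffices to show that $p_0\equiv q_0$ implies $p_0\eqv{RC}q_0$.

Pick an action $c$ that occurs in neither term. For terms $p,q$ without $c$, let $p\mathrel{R}q$ if
\[
p\parallel c^n\nil\ \precsim_d\ q\parallel c^n\nil\qquad\text{for infinitely many }n.
\]
By Lem.~\ref{lem:weak}, $p_0\mathrel{R}q_0$ and $q_0\mathrel{R}p_0$.

Let $p\mathrel{R}q$ and $p\wmv{w}p'$. For $n>d$, the word $wc^{d+1}$ leads from $p\parallel c^n\nil$ to $p'\parallel c^{n-d-1}\nil$. So for infinitely many $n$ there is a $q'$ with $q\wmv{w}q'$ and
\[
q'\parallel c^{n-d-1}\nil\ \precsim_d\ p'\parallel c^{n-d-1}\nil.
\]
As $q$ has finitely many derivatives, one $q'$ serves for infinitely many $n$. Thus $q'\mathrel{R}p'$, and $R$ is a contrasimulation. The condition on stability follows from $p_0\eqv{WIF}q_0$.
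\end{proof}

\section{Conclusion}\label{sec:con}

We have determined all finitely axiomatizable scale-free semantics over BCCSP, and shown that the hull of every finitely axiomatizable stretchable semantics is among them. Table~\ref{tab:summary} collects the outcome, with $+$ for the existence of a finite axiomatization and $-$ for the absence of one of bounded depth. The behavior of impossible futures found in \cite{CF08,CFG15} is shared by exactly eleven other scale-free preorders.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
scale-free semantics (including converses) & number & itself & its kernel\\
\hline
bisimulation, simulation, trace, universal equivalence & 4 & $+$ & $+$\\
$\pre{S}$, $\pre{T}$ and ${\pre{S}}\cap{\eqv{T}}$ & 6 & $+$ & $+$\\
futures preorders & 12 & $+$ & $-$\\
all others & $\infty$ & $-$ & \\
\hline
\end{tabular}
\medskip
\caption{Finite axiomatizability for $|A|\geq2$}\label{tab:summary}
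\end{table}

Three questions remain open. The first is to find a sufficient condition for semantics that are not scale-free. The converse of Thm.~\ref{thm:hull} fails: ready trace equivalence has hull $\eqv{T}$, but no finite axiomatization over an infinite alphabet \cite{BFN03}. The second is the singleton alphabet, where traces cannot tell variables apart as in Lem.~\ref{lem:extract}. The third is to extend Thm.~\ref{thm:weak} to a full classification of weak semantics.

\end{document}
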